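\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\sw}{\mathsf w}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Ree}{Re}

\title[The optimal instability exponent]{On the optimal instability exponent\\ for the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

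\begin{document}

\begin{abstract}
For elliptic operators with scaling critical rough coefficients, we construct potentials in the unit ball of $W^{\delta,p}$, at distance $\eps$, whose Dirichlet-to-Neumann maps differ by at most $\exp(-c\eps^{-\theta/\delta})$ with $\theta=n/(2n-2)$. Koch, R\"uland and Salo had obtained $\theta=n/(2n+1)$. Our estimate is uniform in the operator, and we prove that in this uniform form no larger $\theta$ is possible in any dimension. For $n\geq3$ this follows from a nonlinear stability estimate: a suitable small known background potential gives a resolution that is better, by a power, than the one given by complex geometrical optics. If the coefficients are analytic in one ball, we obtain instability with the optimal value $\theta=1$.
\end{abstract}
\maketitle

\section{Introduction}

The stability of the Calder\'on problem is known to be logarithmic. This article is about the power of the logarithm. Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain and let
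\[
L=-\p_ja^{jk}\p_k+b_j\p_j+\p_jc_j+q_0
\]
have real coefficients. Put $n^*=n$ if $n\geq3$. If $n=2$, fix any $n^*>2$, since the endpoint does not give a bounded form on $H^1$. We write $L\in\mathcal L(M)$ if $a^{jk}\xi_j\xi_k\geq|\xi|^2/M$ and
\[
\|a^{jk}\|_{L^\infty},\ \|b_j\|_{L^{n^*}},\ \|c_j\|_{L^{n^*}},\ \|q_0\|_{L^{n^*/2}},\ \|L^{-1}\|_{H^{-1}\to H^1_0}\ \leq M.
\]
We wish to recover a potential $q$ from the Dirichlet-to-Neumann map $\Lambda_{L+q}$. The norm of operators from $H^{1/2}(\p\Omega)$ to $H^{-1/2}(\p\Omega)$ is denoted by $\|\cdot\|_*$.

We say that the problem is \emph{unstable with exponent $\theta$} if for small $\eps$ there are $q_1,q_2$ with
\[
\|q_j\|_{W^{\delta,p}}\leq1,\qquad\|q_1-q_2\|_{L^p}\geq\eps,\qquad\|\Lambda_{L+q_1}-\Lambda_{L+q_2}\|_*\leq\exp(-c\eps^{-\theta/\delta}).
\]
This excludes any modulus of continuity better than $|\log t|^{-\delta/\theta}$. The following results are the closest to ours.
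\begin{itemize}
\item Logarithmic stability for Schr\"odinger operators goes back to Alessandrini \cite{Al}. For $n=3$, Novikov \cite{No} proved it with the power $\delta-3$ for $W^{\delta,1}$ potentials. See \cite{LST} for recent estimates of low Fourier modes.
\item For the Laplacian in a ball, Mandache \cite{Ma} proved instability with $\theta=n/(2n-1)$ by an entropy argument; see also \cite{DR}. For \emph{complex} potentials there are examples with $\theta=1$ \cite{Ma,Is}.
\item Koch, R\"uland and Salo obtained $\theta=n/(2n-1)$ on analytic manifolds, and $\theta=n/(2n+1)$ for rough operators as above with $p=n/2$ \cite[Theorems 1.2 and 1.3]{KRS}.
\item Hauck, Ma and Peterseim \cite{HMP} found the sharp decay of the Kolmogorov widths of $a$-harmonic functions. Using this, Sarieddine and Jimenez \cite{SJ} bounded the $t$-entropy of the boundary data of rough conductivities by $C|\log t|^{2n-1}$. In Mandache's scheme this bound corresponds to $\theta=n/(2n-1)$.
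\end{itemize}
Two questions remain.
\begin{itemize}
\item[(Q1)] What is the largest exponent that is valid throughout $\mathcal L(M)$?
\item[(Q2)] Is it the value $\theta=1$ suggested by complex geometrical optics, or can a known background improve the resolution?
\end{itemize}

\subsection{Instability at low regularity}

Our first result improves \cite[Theorem 1.3]{KRS}.

\begin{theorem}\label{thm:rough}
Let $\delta>0$ and $n/2\leq p\leq\infty$. There are $c,\eps_0>0$, depending only on $\Omega,n^*,M,\delta,p$, such that for every $L\in\mathcal L(M)$ and $0<\eps<\eps_0$ there is a real $q\in C_c^\infty(\Omega)$ with
\[
\|q\|_{L^p}=\eps,\qquad\|q\|_{W^{\delta,p}}\leq1,\qquad\|\Lambda_{L+q}-\Lambda_{L-q}\|_*\leq\exp\big(-c\,\eps^{-\frac{n}{(2n-2)\delta}}\big).
\]
\end{theorem}

The proof uses the determinant argument of Li and Wang \cite{LW}, as does \cite{HMP}, here with critical lower order terms. We then replace the entropy count by the Borsuk--Ulam theorem, a device familiar from nonlinear widths \cite{DHM}. This saves one power of the logarithm.

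\subsection{Instability under local analyticity}

\begin{theorem}\label{thm:analytic}
Let $L\in\mathcal L(M)$ have real-analytic coefficients in some ball contained in $\Omega$. Then the conclusion of Theorem \ref{thm:rough} holds with the bound $\exp(-c\eps^{-1/\delta})$, where now $c$ and $\eps_0$ depend on $L$.
\end{theorem}

Thus $\theta=1$ is reached by real potentials, without any symmetry. This value is optimal for the Laplacian (Remark \ref{rmk:free}). The potentials oscillate in an angular variable, as in \cite{Ma,Is}, and the estimate comes from a complex distortion in the spirit of \cite{AC}.

\subsection{Optimality through a resonant background}

One might expect $\theta=1$ in Theorem \ref{thm:rough} as well. Our main result shows that this fails for $n\geq3$.

\begin{theorem}\label{thm:stab}
Let $\theta>n/(2n-2)$ and $k\in\mathbb N$. There is $B>0$ such that for every sufficiently large $\lambda$ there is a finite real sum of cosines $Q$, with $\|Q\|_{C^k(\R^n)}\leq1/\lambda$, having the following property. For every $\delta>0$ and all real $q_1,q_2$ with $\|q_j\|_{L^\infty(\Omega)}\leq\lambda^{-B}$ and $\|q_j\|_{H^\delta(\Omega)}\leq1$,
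\begin{equation}\label{eq:stab}
\|q_1-q_2\|_{L^2(\Omega)}\leq C_\delta\lambda^{-\delta}+e^{\lambda^\theta}\,\|\Lambda_{-\Delta+Q+q_1}-\Lambda_{-\Delta+Q+q_2}\|_* .
\end{equation}
\end{theorem}

So data of precision $e^{-N}$ resolve frequencies up to almost $N^{2-2/n}$, whereas the classical argument reaches frequencies of order $N$.

\begin{corollary}\label{cor}
Let $\theta>n/(2n-2)$ and $n/2\leq p\leq\infty$, and let $\delta$ be sufficiently large. There is $M$ such that for every small $\eps$ some $L=-\Delta+Q\in\mathcal L(M)$ satisfies
\[
\|\Lambda_{L+q_1}-\Lambda_{L+q_2}\|_*\geq\exp(-\eps^{-\theta/\delta})
\]
for all real $q_1,q_2$ with $\|q_j\|_{W^{\delta,p}}\leq1$, $\|q_j\|_{L^p}\leq\eps$ and $\|q_1-q_2\|_{L^p}\geq\eps$. Hence $n/(2n-2)$ cannot be replaced by any larger number in Theorem \ref{thm:rough}.
\end{corollary}

\begin{remark}
The corollary concerns Theorem \ref{thm:rough} as stated: the constants are uniform in $\mathcal L(M)$, the potentials have size $\eps$, and $\delta$ is arbitrary. The background $Q$ depends on $\eps$. For $n\geq3$ we do not prove that one fixed operator saturates the exponent, nor that \eqref{eq:stab} holds on a whole Sobolev ball. We also do not prove optimality for an individual small $\delta$.
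\end{remark}

Let us outline the proof of Theorem \ref{thm:stab}. We test $q_1-q_2$ against two solutions close to $e^{\zeta\cdot x}$ and $e^{-\zeta'\cdot x}$. The result is almost meromorphic along complex curves on which $\zeta-\zeta'$ is constant. The frequencies of $Q$ create poles, and the residue at a pole is a value on another curve. Smallness on one curve therefore forces zeros on others. We distribute the frequencies so that Jensen's formula carries the smallness from $|\zeta|\sim N$ up to $|\zeta|\sim\lambda$.

The relation between residues and values is a discrete form of the $\bar\p$-equation of inverse scattering \cite{HN}. Related ideas are the shift of frequencies by a known pattern in microscopy \cite{Gu}, the density conditions for sampling in Fock spaces \cite{SW}, and the effect of small random perturbations on non-selfadjoint operators \cite{HS}.

\subsection{Outline of the article}

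Section \ref{sec:pre} lists the known facts that we use. Theorems \ref{thm:rough} and \ref{thm:analytic} are proved in Sections \ref{sec:rough} and \ref{sec:analytic}. Section \ref{sec:stab} contains the proofs of Theorem \ref{thm:stab} and Corollary \ref{cor}.

\subsection*{Notation}
The dot product on $\C^n$ is bilinear, $\cV=\{\zeta\in\C^n:\zeta\cdot\zeta=0\}$, and $e_\zeta(x)=e^{\zeta\cdot x}$. The ball $B_r$ is centred at the origin. When $r$ is understood, we put $\|u\|_\tau=\|e^{-\tau\cdot x}u\|_{L^2(B_r)}$ for $\tau\in\R^n$.

\section{Preliminaries}\label{sec:pre}

\subsection{The integral identity}
Let $L^T$ be the transpose of $L$. If $q_1,q_2$ are small as multipliers from $H^1$ to $H^{-1}$, then $L+q_j$ is invertible by a Neumann series. For solutions of $(L+q_1)u=0$ and $(L^T+q_2)v=0$, the weak formulation gives Alessandrini's identity
\begin{equation}\label{eq:Al}
\langle(\Lambda_{L+q_1}-\Lambda_{L+q_2})u,v\rangle_{\p\Omega}=\int_\Omega(q_1-q_2)uv\,dx .
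\end{equation}

\subsection{The Faddeev Green operator}
For compactly supported $F$ put $\tilde F(z)=\int e^{-z\cdot y}F(y)\,dy$ and
\[
G_\tau F=-(2\pi)^{-n}\int_{\R^n}\frac{e_z\,\tilde F(z)}{z\cdot z}\,d\eta,\qquad z=\tau+i\eta,\quad|\tau|\geq1 .
\]
Then $-\Delta G_\tau F=F$, and $G_\tau(-\Delta\phi)=\phi$ for compactly supported $\phi$. The weighted estimate of Sylvester and Uhlmann \cite{SU} implies
\begin{equation}\label{eq:SU}
\|G_\tau F\|_\tau\leq Cr\|F\|_\tau\qquad\text{if $r\geq1$ and $F$ is supported in $B_r$.}
\end{equation}
For $n\geq3$, the formula $\bar\p(1/z)=\pi\delta_0$ gives, with a dimensional constant $c_n$ (cf.\ \cite{HN}),
\begin{equation}\label{eq:dG}
\p_{\tau_j}G_\tau F=c_n|\tau|^{-2}\int_{\{\zeta\in\cV:\ \Ree\zeta=\tau\}}\bar\zeta_j\,\tilde F(\zeta)\,e_\zeta\,dS(\zeta).
\end{equation}

\subsection{Scaling of positive kernels}\label{sec:scaling}
We use the following theorem of Fortet \cite{Fo}; see also \cite{CGP}. Let $I,J$ be compact intervals, each with a finite measure of full support. Let $k$ on $J\times I$, $z_1$ on $I$ and $z_2$ on $J$ be continuous and strictly positive, with $\int_Iz_1=\int_Jz_2$. Then there are continuous $\mathsf A,\mathsf B>0$, unique up to $(c\mathsf A,\mathsf B/c)$, such that
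\[
\mathsf A(x)\int_Jk(\cdot,x)\,\mathsf B=z_1(x),\qquad\mathsf B(y)\int_Ik(y,\cdot)\,\mathsf A=z_2(y).
\]
They are the fixed point of a strict contraction in Hilbert's projective metric. After normalization they therefore depend continuously on $k,z_1,z_2$ in the uniform norm.

\section{Instability at low regularity}\label{sec:rough}

Among many disjoint small balls in $\Omega$ there is one on which the norms of $b_j,c_j,q_0$ are so small that $L$ is coercive on $H^1_0$. After a translation we call it $B_{2\varrho}$. Its radius depends only on $\Omega,n^*,M$. Solutions of $Lu=0$ or $L^Tu=0$ then satisfy
\begin{equation}\label{eq:local}
\|u\|_{H^1(B_r)}\leq C\|u\|_{H^{1/2}(\p B_r)},\qquad\varrho\leq r\leq2\varrho .
\end{equation}
Let $A,A':H^{1/2}(\p\Omega)\to H^1(B_\varrho)$ send Dirichlet data to the restriction of the solution for $L$ and $L^T$, respectively.

\begin{lemma}\label{lem:width}
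For each $k\geq1$ there is a closed subspace of codimension at most $k$ on which $\|Af\|\leq C\exp(-ck^{1/(n-1)})\|f\|$. The same holds for $A'$.
\end{lemma}

\begin{proof}
By the minimax principle it suffices to bound $\sigma>0$ under the assumption that $\|Af\|\geq\sigma\|f\|$ on a space of dimension $k$. Let $D(r)$ be the Gram matrix in $H^1(B_r)$ of a fixed basis of the corresponding solutions. For almost every $r$,
\[
(\log\det D)'(r)=\sum_{i=1}^k\int_{\p B_r}\big(|\nabla u_i|^2+u_i^2\big)\,dS,
\]
where $u_1,\dots,u_k$ is any basis that is orthonormal in $H^1(B_r)$. Choosing $u_k,u_{k-1},\dots$ in turn, we can make the trace of $u_i$ orthogonal to the first $i-1$ spherical harmonics. Then \eqref{eq:local} gives
\[
1\leq C\|u_i\|^2_{H^{1/2}(\p B_r)}\leq Ci^{-1/(n-1)}\|u_i\|^2_{H^1(\p B_r)} .
\]
Summing in $i$ and integrating in $r$, we find
\[
\exp(ck^{n/(n-1)})\leq\det D(2\varrho)/\det D(\varrho)\leq(C/\sigma^2)^k .\qedhere
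\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $Y$ be the real span of about $\lambda^n$ disjointly supported translates of $\phi(\lambda x)$ in $B_\varrho$, where $\phi$ is a fixed bump function. On $Y$ we have $\|q\|_{W^{\delta,p}}\leq C\lambda^\delta\|q\|_{L^p}$. Take $\lambda=c\eps^{-1/\delta}$. Then the sphere $\Sigma=\{q\in Y:\|q\|_{L^p}=\eps\}$ lies in the unit ball of $W^{\delta,p}$.

The elements of $\Sigma$ are small multipliers from $H^1$ to $H^{-1}$. For $n\geq3$ this follows from $p\geq n/2$. For $n=2$ we use $\|q\|_{L^{\tilde p}}\leq C\lambda^{2-2/\tilde p}\eps$ with $\tilde p>1$ close to $1$.

The solutions $u_f^{q}$ and $u_f$ for $L+q$ and $L$ differ in $H^1(\Omega)$ by at most $C\|qu_f\|_{H^{-1}}\leq C\|Af\|$. By \eqref{eq:Al}, the operator $T_q=\Lambda_{L+q}-\Lambda_{L-q}$ thus satisfies
\[
|\langle T_qf,g\rangle|\leq C\|Af\|\,\|A'g\| .
\]
Choose $k\sim\lambda^{n/2}$ with $k^2<\dim Y$, and let $E,E'$ be the orthogonal complements of the subspaces in Lemma \ref{lem:width}. The restriction of the form $T_q$ to $E\times E'$ is a continuous odd function of $q\in\Sigma$, with values in a real vector space of dimension at most $k^2$. By the Borsuk--Ulam theorem it vanishes for some $q$. For this $q$,
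\[
\|T_q\|_*\leq C\exp(-ck^{1/(n-1)})\leq\exp(-c'\lambda^{n/(2n-2)}).\qedhere
\]
\end{proof}

\section{Instability in the presence of local analyticity}\label{sec:analytic}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
We may assume that the coefficients are analytic near $\overline{B_{2\varrho}}\subset\Omega$. Let $\alpha$ be the polar angle in the $(x_1,x_2)$-plane, and let $\mathcal R_t$ be the rotation by $t$ in that plane. Fix a nonzero real $\phi\in C_c^\infty(B_\varrho)$ which is invariant under $\mathcal R_t$ and vanishes near $\{x_1=x_2=0\}$. For an integer $\lambda\sim c\eps^{-1/\delta}$ put
\[
q^t=C_\lambda\,\eps\,\phi\cos(\lambda(\alpha-t)).
\]
Here $C_\lambda\sim1$ is chosen so that $\|q^t\|_{L^p}=\eps$. For small $c$ we have $\|q^t\|_{W^{\delta,p}}\leq1$.

Take a radial $\psi\in C_c^\infty(B_{2\varrho})$ equal to $1$ on $B_\varrho$. The diffeomorphism $\Phi_t(x)=\mathcal R_{t\psi(x)}x$ preserves volume, is the identity outside $B_{2\varrho}$, and satisfies $q^t\circ\Phi_t=q^0$. Hence
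\[
\Lambda_{L+q^t}=\Lambda_{L_t+q^0},
\]
where $L_t$ is the pullback of $L$. The coefficients of $L_t-L$ extend holomorphically to small complex $t$, and they are $O(|t|)$ in $L^\infty$. By a Neumann series, $t\mapsto\Lambda_{L+q^t}$ is holomorphic and bounded on a disc $|t|<2t_0$, uniformly in $\lambda$.

This function has period $2\pi/\lambda$, so it extends boundedly to the strip $|\operatorname{Im}t|\leq t_0$. Its $j$-th Fourier coefficient is therefore $O(e^{-t_0\lambda|j|})$. Since $q^{\pi/\lambda}=-q^0$, we obtain $\|\Lambda_{L+q^0}-\Lambda_{L-q^0}\|_*\leq Ce^{-t_0\lambda}$.
\end{proof}

\section{Stability in the presence of resonances}\label{sec:stab}

We assume $n\geq3$; the case $n=2$ is treated in Remark \ref{rmk:free}. Since $1/\theta<1+(n-2)/n$, we can fix
\[
\gamma>\gamma_0>\frac n{n-2},\qquad\max(1,1/\theta)<b<1+1/\gamma<2 .
\]
We write $\lambda=N^b$.

\subsection{A balance condition}

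Let $\Gamma\geq\gamma_0$ be a smooth periodic function with mean $\gamma$, and let $\varpi>0$ be continuous with the same period. Both are chosen in Lemma \ref{lem:balance}. Put
\[
m(R)=N^{1+\gamma}e^{-\int_0^{\log R}\Gamma},\qquad\varphi(R)=\int_R^\lambda\frac{m(R')}{R'}\,dR',\qquad\rho(R)=N^{1+\gamma}R^{-n-\gamma}\varpi(\log R).
\]
The smallness that we shall propagate is $e^{-\varphi}$, and $\rho$ will be the density of the frequencies of $Q$. Note that $m(R)\sim N(N/R)^\gamma$. Thus $N^c\leq m\leq CN$ on $[N,2\lambda]$.

For $\alpha,\alpha'\in[0,\pi]$ and $z\in S^{n-3}$ write $s=\sin^2\frac\alpha2$, $s'=\sin^2\frac{\alpha'}2$, $d\mu(\alpha)=\sin^{n-3}\alpha\,d\alpha$, and
\begin{align*}
\mathsf d^2&=2-2\cos\alpha\cos\alpha'-2z_1\sin\alpha\sin\alpha',\\
D(\alpha,\alpha',z)&=\big(z_1\sin\tfrac\alpha2\cos\tfrac{\alpha'}2-\cos\tfrac\alpha2\sin\tfrac{\alpha'}2\big)^2 .
\end{align*}
The sphere $S^0$ carries the counting measure. With $t=\log R$ and $\alpha\neq\alpha'$, define
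\[
\cC_t(\alpha)=\frac{\Gamma(t)(1-s)-s}{2\pi},\qquad k_t(\alpha,\alpha')=\frac{8s'R^n}{m(R)}\int_{S^{n-3}}\rho(R\mathsf d)\,D(\alpha,\alpha',z)\,dz .
\]
Both are periodic in $t$ and independent of $N$. They will describe the curvature of the weight and the density of resonances. Given $X>0$, let $\sw(y)=0$ for $y<-X$ and $\sw(y)=e^{\min(y,X)}$ otherwise.

\begin{lemma}\label{lem:balance}
One can choose $\Gamma$, $\varpi$, an interval $I=[\alpha_-,\pi]$, a compact interval $J\subset(0,\alpha_-)$, numbers $X\geq2$, $K\geq30X$, $0<\vartheta<1$, and a continuous function $\chi_*(t,\alpha)$ which is periodic in $t$, with the following properties. We have $0\leq\chi_*\leq K+X$, and $\chi_*\leq X$ for $\alpha\in I$. With $\Delta_t(\alpha,\alpha')=\chi_*(t,\alpha)-\chi_*(t,\alpha')-K$,
\begin{align}
\cC_t(\alpha)-\int_0^\pi k_t(\alpha,\alpha')\,\sw\big(\Delta_t(\alpha,\alpha')+\vartheta\big)\,d\mu(\alpha')&\geq\vartheta\qquad(\alpha\notin I),\label{eq:bal1}\\
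\cC_t(\alpha)+\iota(\alpha)\int_Jk_t(\alpha,\alpha')\,\sw\big(\Delta_t(\alpha',\alpha)-\vartheta\big)\,d\mu(\alpha')&\geq\vartheta\qquad(\alpha\in I).\label{eq:bal2}
\end{align}
Here $\iota(\alpha)=1$ for $\alpha\leq\pi-\vartheta$, and $\iota(\alpha)=1/2$ otherwise.
\end{lemma}

\begin{proof}
\emph{Step 1: The total balance.} Let $\cC^0=(\gamma_0(1-s)-s)/2\pi\leq\cC_t$, and let $\cC^-=\max(-\cC^0,0)$. In the variable $s$, the measure $\mu$ is a multiple of $(s(1-s))^{(n-4)/2}ds$. Hence
\[
\int s(1-s)\,d\mu=\frac{n-2}n\int s^2\,d\mu,\qquad\text{and so}\qquad\int\cC^0s\,d\mu>0 .
\]
This is the only place where $\gamma_0>n/(n-2)$ is needed. Take $\alpha_-$ slightly below the zero of $\cC^0$, let $J$ fill almost all of $(0,\alpha_-)$, and take $\vartheta_0>0$ small. Then
\begin{equation}\label{eq:tot}
\int_I\omega\,(\cC^-+\vartheta_0)\,s\,d\mu<\int_J\cC^0s\,d\mu ,
\end{equation}
where $1\leq\omega\leq2$ is continuous, equals $2$ on $[\pi-\vartheta_0,\pi]$, and equals $1$ on $[0,\pi-2\vartheta_0]$.

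\emph{Step 2: Choice of $\varpi$ and $\Gamma$.} For $\alpha\in I$ put
\[
\fr_t(\alpha)=\max_{\alpha'\in J}\frac{s'k_t(\alpha',\alpha)}{s\,k_t(\alpha,\alpha')}=\max_{\alpha'\in J}\frac{\int\rho(R\mathsf d)D(\alpha',\alpha,z)\,dz}{\int\rho(R\mathsf d)D(\alpha,\alpha',z)\,dz}.
\]
Always $D\leq1$. For $z_1=\pm1$ and $(\alpha,\alpha')\in I\times J$ we have
\[
D(\alpha,\alpha',z)=D(\alpha',\alpha,z)=\sin^2\tfrac{\alpha\mp\alpha'}2\geq c .
\]
In particular $\fr_t=1$ if $n=3$. On $I\times J$ we also have $|\log\mathsf d|\leq t_0$ for some $t_0$.

Let $\varpi(t)=\exp(Y\operatorname{dist}(t,2t_1\mathbb Z))$, and call $t$ \emph{ordinary} if $\operatorname{dist}(t,t_1\mathbb Z)\geq t_0$. For ordinary $t$, the measure $\rho(R\mathsf d)\,dz$ is proportional to $\mathsf d^{-n-\gamma\pm Y}dz$. This density is monotone in $z_1$, so it gives at least the uniform share of its mass to every cap around one of the two poles $z_1=\pm1$. Hence $\fr_t\leq C$, independently of $Y$. If $\alpha<\pi$, the measure concentrates at that pole as $Y\to\infty$, and so $\fr_t(\alpha)\to1$. By \eqref{eq:tot} and dominated convergence, we can fix $Y$ so that
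\begin{equation}\label{eq:tot2}
\int_I\mathsf z_t\,s\,d\mu<\int_J\cC_t\,s\,d\mu,\qquad\mathsf z_t:=\fr_t\,\omega\,(\cC^-+\vartheta_0),
\end{equation}
holds for all ordinary $t$.

For the remaining $t$ we have $\fr_t\leq C(Y)$, independently of $t_1$. So \eqref{eq:tot2} holds there too if $\Gamma(t)$ exceeds a constant $\Gamma_1(Y)$. For large $t_1$ this requirement is compatible with $\Gamma\geq\gamma_0$ having mean $\gamma$.

\emph{Step 3: Choice of $\chi_*$.} Apply Section \ref{sec:scaling} to the kernel $s'k_t(\alpha',\alpha)$ on $J\times I$. The marginals are $s\,\mathsf z_t$ and $\varsigma_ts'\cC_t$, where $\varsigma_t<1$ is the ratio of the two sides of \eqref{eq:tot2}. We obtain $\mathsf A_t,\mathsf B_t>0$, continuous and periodic in $t$, with
\begin{align*}
\mathsf B_t(\alpha')\int_Ik_t(\alpha',\alpha)\mathsf A_t(\alpha)\,d\mu(\alpha)&=\varsigma_t\,\cC_t(\alpha'),\\
\mathsf A_t(\alpha)\int_Jk_t(\alpha,\alpha')\mathsf B_t(\alpha')\,d\mu(\alpha')&\geq\omega\,(\cC^-+\vartheta_0).
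\end{align*}
Let $\psi_1$ equal $\log\mathsf B_t$ on $J$ and $-\log\mathsf A_t$ on $I$. Extend it continuously, add a constant, and choose $X$ so that $0\leq\psi_1\leq X/2$. Let $\psi:[0,\pi]\to[0,1]$ be continuous, with $\psi=0$ exactly on $I$ and $\psi=1$ exactly on $J$. Put $\chi_*=K\psi+\psi_1$.

The second relation gives \eqref{eq:bal2} for small $\vartheta$. By the first relation and compactness, there are neighbourhoods $I'$ of $I$ and $J'$ of $J$ such that, for small $\vartheta$ and $\alpha\in J'$,
\[
\int_{I'}k_t(\alpha,\alpha')\,e^{\psi_1(t,\alpha)-\psi_1(t,\alpha')+\vartheta}\,d\mu(\alpha')\leq\cC_t(\alpha)-\vartheta .
\]
The integrand in \eqref{eq:bal1} vanishes unless $\psi(\alpha)-\psi(\alpha')\geq1-2X/K$. For large $K$ this forces $\alpha\in J'$ and $\alpha'\in I'$. Since $\sw(y)\leq e^y$, and $\cC_t\geq c>0$ outside $I$, we obtain \eqref{eq:bal1}.
\end{proof}

\subsection{The background potential}

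We use two more parameters,
\[
T=A\log N,\qquad\ell=A'\log N .
\]
First $A$ is chosen large, then $A'$, and finally $N$. \emph{The constants $c,C$ below, including those in powers $N^C$, do not depend on $A$, $A'$ or $N$.} The symbol $o(\cdot)$ refers to $N\to\infty$.

Take a Poisson process of points $(\kappa,y_\kappa)$ with intensity $\rho(|\kappa|)\,d\kappa\,d\sw(y)$ on
\[
\{\kappa\in\R^n:\kappa_1>0,\ N/\log N\leq|\kappa|\leq N^2\}\times[-X,X].
\]
Let $\cK$ consist of all the points $\pm\kappa$, with $y_{-\kappa}=y_\kappa$. Set
\[
Q=\sum_{\kappa\in\cK}a_\kappa e^{i\kappa\cdot x},\qquad a_\kappa=e^{-\ell(K+y_\kappa)}\leq\sigma:=e^{-\ell(K-X)} .
\]
Thus $\sigma$ is a negative power of $N$, which is as small as we wish when $A'$ is large. First moment estimates show that, with probability $1-o(1)$,
\begin{equation}\label{eq:K}
\#\cK\leq N^2,\qquad|\kappa'\cdot(\kappa-\kappa')|\geq N^{-C}\quad\text{for distinct }\kappa,\kappa'\in\cK .
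\end{equation}
For the second bound, note that given $\kappa'$ it only excludes a thin slab of values of $\kappa$.

Define $B$ by $\lambda^{-B}=\sigma^2$. Let $\|q_j\|_{L^\infty}\leq\sigma^2$, extend $q_j$ by zero, and put $L_j=-\Delta+Q+q_j$. For $\zeta\in\cV$ let
\[
g_\kappa(\zeta)=(\zeta+i\kappa)\cdot(\zeta+i\kappa)=2i\kappa\cdot\zeta-|\kappa|^2,\qquad\fd(\zeta)=\min\big(1,\min_{\kappa\in\cK}|g_\kappa(\zeta)|\big),
\]
and, when $\fd(\zeta)>0$,
\[
U_\zeta=e_\zeta+\sum_{\kappa\in\cK}\frac{a_\kappa}{g_\kappa(\zeta)}\,e_{\zeta+i\kappa}.
\]
Then $L_jU_\zeta=Q(U_\zeta-e_\zeta)+q_jU_\zeta$. Consequently
\begin{equation}\label{eq:approx}
|L_je_\zeta|\leq N^C\sigma|e_\zeta|,\qquad|U_\zeta-e_\zeta|\leq\frac{N^C\sigma}{\fd(\zeta)}|e_\zeta|,\qquad|L_jU_\zeta|\leq\frac{N^C\sigma^2}{\fd(\zeta)}|e_\zeta| .
\end{equation}
We call $\zeta$ \emph{regular} if $\fd(\zeta)\geq N^{-C_0}$, where $C_0$ is fixed by the next lemma.

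\begin{lemma}\label{lem:super}
Assume \eqref{eq:K}, and let $\zeta\in\cV$ with $1\leq|\zeta|\leq N^2$. If $C_0$ is large, each of the following identities holds with some measure $\nu$ of total variation at most $N^C$, supported on regular points within distance $N^{-6}$ of $\zeta$:
\begin{itemize}
\item[(a)] $e_\zeta=\int e_{\tilde\zeta}\,d\nu(\tilde\zeta)$;
\item[(b)] $a_\kappa e_{\zeta+i\kappa}=\int U_{\tilde\zeta}\,d\nu(\tilde\zeta)$, if $g_\kappa(\zeta)=0$;
\item[(c)] $\fd(\zeta)U_\zeta=\int U_{\tilde\zeta}\,d\nu(\tilde\zeta)$, if $\fd(\zeta)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
A polynomial of degree at most two, with maximum at least $N^{-C}$ on the disc of radius $2$, is at least $N^{-C'}$ in that disc at distance $N^{-20}$ from its roots. Given $N^2$ such polynomials, we can keep this distance from all their roots on some circle of radius about $N^{-10}$ with a prescribed centre.

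(a) On the line $(1+w)\zeta$, each $g_\kappa$ is affine and equals $-|\kappa|^2$ at $w=-1$. So some circle $|w|\sim N^{-10}$ consists of regular points. Apply the mean value property.

(b) Here $\zeta+i\kappa/2=\tau+i\eta$, where $\tau,\eta,\kappa$ are real and mutually orthogonal. Rotate $\zeta$ by a complex angle $w$ in a real plane which contains $\tau,\eta$ and is orthogonal to $\kappa$. This gives a curve in $\cV\cap\{g_\kappa=0\}$. On it, $e^{iw}g_{\kappa'}$ is a quadratic polynomial in $e^{iw}$ with middle coefficient $\kappa'\cdot(\kappa-\kappa')$. By \eqref{eq:K} and the mean value property, we may therefore assume that $|g_{\kappa'}(\zeta)|\geq N^{-C}$ for all $\kappa'\neq\kappa$. Now $g_\kappa((1+w)\zeta)=|\kappa|^2w$. For large $C_0$ the circle $|w|=N^{-C_0}$ consists of regular points and encloses no other pole. The integral of $U_{(1+w)\zeta}$ over it is $2\pi i|\kappa|^{-2}a_\kappa e_{\zeta+i\kappa}$.

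(c) Apply the residue theorem to $U_{(1+w)\zeta}/w$ on the circle from (a). The residue at a zero $w_\kappa$ of $g_\kappa$ is $-a_\kappa e_{(1+w_\kappa)\zeta+i\kappa}/g_\kappa(\zeta)$, and (b) applies to it.
\end{proof}

\subsection{Holomorphic discs and their resonances}

Let $\cP$ be the set of pairs $P=(\zeta,\zeta')\in\cV^2$ whose real parts $\tau,\tau'$ satisfy
\[
N\leq|\tau|\leq2\lambda,\qquad|\tau-\tau'|\leq4 .
\]
The \emph{core} of $\cP$ is given by $2N\leq|\tau|\leq\lambda$ and $|\tau-\tau'|\leq1$. A pair is regular if both components are regular. To $P$ we attach $R=|\tau|$, $t=\log R$, the angle $\alpha\in[0,\pi]$ defined by $2R\sin\frac\alpha2=\min(|\zeta-\zeta'|,2R)$, and the weights
\[
W(P)=\varphi(R)-N^2|\tau-\tau'|,\qquad\chi(P)=\ell\,\chi_*(t,\alpha).
\]
Moving $P$ by $o(R)$ changes $\chi$ by $o(\log N)$. We put $m=m(R)$ and
\[
w_0=(T/m)^{1/2},\qquad\mathbb D=\{w\in\C:|w|<w_0\}.
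\]

\begin{lemma}\label{lem:disc}
Let $P$ be in the core, and let $\zeta_0=(\zeta+\zeta')/2$. There are $\zeta_1\in\C^n$ and real orthonormal vectors $\be_1,\be_2,\be_3$ such that, uniformly in $P$,
\[
\zeta,\zeta'=R\big(\be_1+i\cos\tfrac\alpha2\,\be_2\pm i\sin\tfrac\alpha2\,\be_3\big)+o(R),\qquad\zeta_1=R\big(\cos\tfrac\alpha2\,\be_1+i\be_2\big)+o(R),
\]
and such that adding $(\cosh w-1)\zeta_0+\sinh w\,\zeta_1$ to both components of $P$ gives a curve $P(w)=(\zeta(w),\zeta'(w))$ in $\cV^2$. For $w\in\mathbb D$,
\begin{equation}\label{eq:taylor}
W(P(w))=\Ree H(w)+\tfrac\pi2\,m\,\cC_t(\alpha)|w|^2+o(T),
\end{equation}
where $H$ is a holomorphic polynomial with $H(0)=W(P)$.
\end{lemma}

\begin{proof}
The curve lies in $\cV^2$ provided that
\[
\zeta_1\cdot\zeta=\zeta_1\cdot\zeta'=0,\qquad\zeta_1\cdot\zeta_1=-\zeta_0\cdot\zeta_0 .
\]
If $\tau=\tau'$, the displayed vectors without the error terms satisfy these equations. After division by $R$, compactness reduces the claim to solving the equations near such a pair, with a solution close to the model one.

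If $\alpha>0$ for the model pair, then $\zeta\cdot\zeta'\neq0$. We project the model vector onto the bilinear orthogonal complement of $\zeta,\zeta'$ and rescale it. If $\alpha=0$, write $\zeta'=a\zeta+a'\bar\zeta+v$ with $v\cdot\zeta=v\cdot\bar\zeta=0$. Then $a$ is near $1$, $v$ is small, and $v\cdot v=-2aa'|\zeta|^2$. The vector $\zeta_1=\sqrt a\,\zeta+v/(2\sqrt a)$ is a solution.

Along the curve $\tau-\tau'$ is constant. The Laplacian of $\varphi(|\Ree\zeta(w)|)$ at $w=0$ is
\[
R^2\varphi''(R)(1-s)+R\varphi'(R)+o(m)=2\pi m\,\cC_t(\alpha)+o(m).
\]
The cubic Taylor remainder is $O(mw_0^3)=o(1)$. This proves \eqref{eq:taylor}.
\end{proof}

A \emph{resonance} of the disc is a zero $w_k\in\mathbb D$ of $g_\kappa(\zeta(w))$ or of $g_\kappa(\zeta'(w))$ for some $\kappa\in\cK$, counted with multiplicity. Its \emph{partner} $P_k'\in\cP$ is obtained from $P(w_k)$ by adding $i\kappa$ to the corresponding component. The two pairs have the same real parts, and adding $-i\kappa$ leads back from $P_k'$ to $P(w_k)$. We call the resonance
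\begin{align*}
&\text{\emph{strong} if}&a_\kappa e^{-\chi(P_k')}&\geq e^{-\chi(P)-\vartheta\ell/2},\\
&\text{\emph{forcing} if}&a_\kappa^{-1}e^{-\chi(P_k')}&\leq e^{-\chi(P)-\vartheta\ell/2}.
\end{align*}
After taking logarithms and dividing by $\ell$, these conditions do not involve $A'$.

\begin{lemma}\label{lem:count}
If $A$ is large, then with probability $1-o(1)$ the following holds for every regular $P$ in the core.
\begin{itemize}
\item[(a)] If $\alpha\notin I$, the strong resonances satisfy
\[
\sum\log(w_0/|w_k|)\leq\tfrac\pi2\big(\cC_t(\alpha)-\vartheta/2\big)T .
\]
\item[(b)] If $\alpha\in I$, there is a set of forcing resonances in $cw_0\leq|w|\leq(1-c)w_0$, at mutual distances at least $cw_0T^{-1/2}$, such that
\[
\sum\log(w_0/|w_k|)\geq\tfrac\pi2\big(\vartheta/2-\cC_t(\alpha)\big)T .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: The intensity.} Fix a disc and $w\in\mathbb D$, and put $R_w=|\Ree\zeta(w)|$. The function $\kappa\mapsto g_\kappa(\zeta(w))$ vanishes on an $(n-2)$-sphere of radius $R_w$. There its real and imaginary parts have orthogonal gradients of length $2R_w$. By the coarea formula, the expected number of zeros per unit area at $w$ is the integral over this sphere of
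\[
R_w^{-2}\,|\kappa\cdot\p_w\zeta(w)|^2\,\rho(|\kappa|)\,dS(\kappa)\,d\sw(y).
\]
Let $\omega_{1},\omega_2=\cos\frac\alpha2\,\be_2\pm\sin\frac\alpha2\,\be_3$. Up to $o(R)$, the sphere consists of the vectors $\kappa=R(\omega-\omega_1)$, where $\omega\perp\be_1$ is a unit vector. Use polar coordinates $(\alpha',z)$ for $\omega$ with pole $\omega_2$, such that $\omega_1$ has $z_1=1$. Then $\alpha'$ is the angle of the partner up to $o(1)$, and
\[
|\omega-\omega_1|=\mathsf d,\qquad\big(\be_2\cdot(\omega-\omega_1)\big)^2=4s'D(\alpha,\alpha',z).
\]
The second component contributes equally. Hence, where $|\alpha-\alpha'|\geq c$, the resonances have intensity
\begin{equation}\label{eq:intensity}
m\,\big(k_t(\alpha,\alpha')+o(1)\big)\,d\mu(\alpha')\,d\sw(y)\qquad\text{per unit area.}
\end{equation}
Strong and forcing resonances both have $|\alpha-\alpha'|\geq c$, because $\chi_*$ is uniformly continuous. We shall also use $m\int_{\mathbb D}\log(w_0/|w|)=\frac\pi2T$.

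\emph{Step 2: One disc with $\alpha\notin I$.} We relax $\vartheta/2$ to $3\vartheta/4$ in the definition of strong resonances. By \eqref{eq:bal1} and \eqref{eq:intensity}, their density is at most $m(\cC_t-\vartheta+o(1))$. Let $Z$ be the sum in (a). Each Poisson point produces at most eight resonances. By convexity and the formula for the Laplace functional, for small $u>0$,
\begin{align*}
\log\mathbb Ee^{uZ}&\leq\frac m8\,(\cC_t-\vartheta+o(1))\int_{\mathbb D}\big((w_0/|w|)^{8u}-1\big)\\
&\leq(u+Cu^2)\,\tfrac\pi2\,(\cC_t-\vartheta+o(1))\,T .
\end{align*}
Thus $Z\leq\frac\pi2(\cC_t-3\vartheta/4)T$, except with probability $e^{-cT}$.

\emph{Step 3: One disc with $\alpha\in I$.} Fix a small $c_1>0$. Keep only the resonances with
\[
\alpha'\in J,\qquad y_\kappa\leq\Delta_t(\alpha',\alpha)-\vartheta,\qquad|\kappa\cdot\be_2|\geq c_1R .
\]
If $\alpha>\pi-\vartheta$, keep only those of the first component. All of these are forcing, with room to spare.

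We claim that a Poisson point gives at most one kept resonance. Suppose, by symmetry, that $g_\kappa(\zeta(w))$ gives one. On $\mathbb D$ this function is $o(R^2)$, its first derivative is at least $cR^2$ and its second is $O(R^2)$. So it has no other zero. Moreover,
\begin{gather*}
g_{-\kappa}(\zeta)+g_\kappa(\zeta)=-2|\kappa|^2,\qquad g_\kappa(\zeta')-g_\kappa(\zeta)=2i\kappa\cdot(\zeta'-\zeta),\\
g_{-\kappa}(\zeta')-g_\kappa(\zeta)=-4i\kappa\cdot\zeta_0 .
\end{gather*}
The right hand sides have modulus at least $cR^2$. For the second this follows from $(\omega-\omega_1)\cdot(\omega_1-\omega_2)\leq\cos\alpha-\cos\alpha'$. For the third it holds when $\alpha\leq\pi-\vartheta$, which is the only case needed. This proves the claim.

The kept resonances therefore form a Poisson process. By \eqref{eq:bal2}, its density lies between $m(\vartheta-\cC_t-Cc_1^2-o(1))$ and $Cm$. Consider the squares of a grid of mesh $c_1m^{-1/2}$ which lie in $c_1w_0\leq|w|\leq(1-c_1)w_0$. Shrink each about its centre by the factor $1-c_1$, and select one resonance from each shrunken square that contains one. These occupation events are independent, and each square has expected count $O(c_1^2)$. The sum over the occupied squares of $\min\log(w_0/|w|)$ thus has mean at least
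\[
\tfrac\pi2\big(\vartheta-\cC_t-Cc_1-o(1)\big)T .
\]
There are $O(T)$ bounded independent terms. For small $c_1$, Hoeffding's inequality gives (b) with $3\vartheta/4$ in place of $\vartheta/2$, except with probability $e^{-cT}$.

\emph{Step 4: All discs.} Among the data $(P,\zeta_1)$ choose a deterministic $N^{-C_1}$-net, separately for $\alpha\in I$ and $\alpha\notin I$. It has $N^C$ elements. For large $A$, Steps 2 and 3 hold at all of them with probability $1-o(1)$.

Now let $P$ be regular. Each function $e^wg_\kappa$ on its curve is a quadratic polynomial in $e^w$, with coefficients at most $N^C$ and with modulus at least $N^{-C_0}$ at $w=0$. So its zeros satisfy $|w_k|\geq N^{-C}$. By Rouch\'e's theorem, if $C_1$ is large, the zeros move by an arbitrarily small power of $N$ when we pass to the nearest net point. The sums change by $o(T)$, and the margins left in Steps 2 and 3 give (a) and (b).
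\end{proof}

From now on we fix a realization of $Q$ for which \eqref{eq:K} and Lemma \ref{lem:count} hold.

\subsection{The maximum principle}

Let $h=q_1-q_2$, let $\cE$ be the norm of the difference of the Dirichlet-to-Neumann maps in \eqref{eq:stab}, and put $\cB(u,v)=\int_\Omega huv\,dx$. We work in a ball $B_r$ with $N^3\leq r\leq2N^3$. Define
\begin{gather*}
\beta_r(\tau,\tau')=\sup\big\{|\cB(u,v)|:\ L_1u=L_2v=0\text{ in }B_r,\ \|u\|_\tau\leq1,\ \|v\|_{-\tau'}\leq1\big\},\\
S_r=\sup_{\cP}\beta_re^W .
\end{gather*}
On $\cP$ we have $\beta_r\leq C$. By \eqref{eq:Al} and interior estimates, also $\beta_r\leq e^{CR}\cE$. Since $\varphi\leq CN$, and $\varphi\leq0$ for $R\geq\lambda$, it follows that
\begin{equation}\label{eq:E}
S_r\leq e^{CN},\qquad\beta_re^W\leq E:=C(1+e^{CN}\cE)\quad\text{outside the core.}
\end{equation}

Let $\Pi^j_\tau$ be the projection onto the solutions of $L_ju=0$ in $B_r$ which is orthogonal for $\|\cdot\|_\tau$. By \eqref{eq:SU} and a Neumann series,
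\begin{equation}\label{eq:proj}
\|U-\Pi^j_\tau U\|_\tau\leq Cr\|L_jU\|_\tau .
\end{equation}
The bilinear form $\cB_P(U,V)=\cB(\Pi^1_\tau U,\Pi^2_{-\tau'}V)$ is defined on all of $L^2(B_r)^2$, and its norm is at most $S_re^{-W(P)}$. If $|P-\tilde P|\leq1/r$, the weighted norms for $P$ and $\tilde P$ are comparable, and $|W(P)-W(\tilde P)|\leq1$. The difference of two projections of $U$ is an exact solution. So \eqref{eq:proj} gives
\begin{equation}\label{eq:compare}
|\cB_P(U,V)-\cB_{\tilde P}(U,V)|\leq N^CS_re^{-W(P)}\big(\|L_1U\|_\tau\|V\|_{-\tau'}+\|U\|_\tau\|L_2V\|_{-\tau'}\big).
\end{equation}
The point is that the error is small relative to the unknown quantity $S_re^{-W}$. Set
\[
f_0(P)=\cB_P(e_\zeta,e_{-\zeta'}),\qquad f(P)=\cB_P(U_\zeta,U_{-\zeta'}),\qquad M_r=\sup_{P\in\cP\text{ regular}}|f|\,e^{W+\chi}.
\]
For $P$ at distance at least $1/2$ from the boundary of $\cP$, we have
\begin{align}
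|f_0(P)|&\leq N^Ce^{-W(P)}\big(M_re^{-\chi(P)}+\sigma S_r\big),\label{eq:f0}\\
|f(P)|&\leq N^Ce^{-W(P)}\big(M_re^{-\chi(P)}+\sigma^2S_r\big)&&\text{if }\fd(\zeta),\fd(\zeta')\geq N^{-C},\label{eq:f}\\
a_\kappa|f_0(P')|&\leq N^Ce^{-W(P)}\big(M_re^{-\chi(P)}+\sigma^2S_r\big)&&\text{if }P'\in\cP\text{ arises from $P$ by adding $i\kappa$}\label{eq:res}\\
&&&\text{to one component, }\kappa\in\cK.\notag
\end{align}
Indeed, insert the superpositions of Lemma \ref{lem:super} into $\cB_P$ and use \eqref{eq:approx} and \eqref{eq:compare}. For \eqref{eq:f0} use (a) in both variables, and for \eqref{eq:f} use (c) in both. For \eqref{eq:res} use (b) in the shifted variable and (a) in the other. In this last case, replacing $e_{\tilde\zeta}$ by $U_{\tilde\zeta}$ in the other variable costs only $N^Ca_\kappa\sigma S_re^{-W}$.

\begin{proposition}\label{prop:max}
If $A$, $A'$ and $N$ are large, in this order, then $M_r\leq\sigma^{1/4}S_r+\sigma^{-2}E$.
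\end{proposition}

\begin{proof}
Suppose not, and write $M=M_r$, $S=S_r$. Choose a regular $P$ with $|f(P)|e^{W(P)+\chi(P)}\geq M/2$. We have $e^{-\chi}\geq\sigma^{1.1}$ everywhere, and $e^{-\chi}\geq\sigma^{0.1}$ when $\alpha\in I$. By \eqref{eq:E}, $P$ lies in the core. Since $S\leq\sigma^{-1/4}M$,
\begin{equation}\label{eq:small}
\sigma^2S\leq\sigma^{1/2}Me^{-\chi}\ \text{ everywhere},\qquad\sigma S\leq\sigma^{1/2}Me^{-\chi}\ \text{ when }\alpha\in I .
\end{equation}
Consider the disc through $P$, and let $\cC=\cC_t(\alpha)$. Call a quantity \emph{negligible at $w$} if it is bounded by
\[
N^Ce^{-\vartheta\ell/2}Me^{-W(P(w))-\chi(P)} .
\]
Note that $\sigma^{1/2}\leq e^{-\vartheta\ell/2}$. By \eqref{eq:taylor}, a negligible quantity times $e^{H(w)}$ is at most $e^{CT-\vartheta\ell/2}Me^{-\chi(P)}$.

Choose a square grid of mesh $N^{-10}$ whose lines stay at distance $N^{-20}$ from $0$ and from all zeros in $|w|\leq1$ of the functions $g_\kappa(\zeta(w))$, $g_\kappa(\zeta'(w))$. Since $P$ is regular, $\fd(\zeta(w))$ and $\fd(\zeta'(w))$ are at least $N^{-C}$ on the grid lines. Let $\mathbb D'$ be the union of the closed squares $\Box$ contained in $\mathbb D$. In each square fix a point, and let $\cB_\Box$ be the form at that point.

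\emph{Case 1: $\alpha\notin I$.} On $\p\Box$, and at $0$ if $0\in\Box$, the estimates \eqref{eq:approx}, \eqref{eq:compare} and \eqref{eq:small} show that $f(P(w))$ differs negligibly from
\[
\cB_\Box(e_\zeta,e_{-\zeta'})+\sum_\kappa\frac{a_\kappa\cB_\Box(e_{\zeta+i\kappa},e_{-\zeta'})}{g_\kappa(\zeta)}+\sum_\kappa\frac{a_\kappa\cB_\Box(e_\zeta,e_{-\zeta'-i\kappa})}{g_\kappa(\zeta')},
\]
where $\zeta=\zeta(w)$ and $\zeta'=\zeta'(w)$. This expression is meromorphic on $\Box$.

We now remove the poles that are not strong. Suppose that $g_\kappa(\zeta(w))$ has such a zero $w_k\in\Box$; the other component is treated in the same way. Put
\[
Z=\zeta(w)+i\kappa,\qquad Z_*=\zeta(w_k)+i\kappa,\qquad Z^\flat=Z-\frac{Z\cdot Z}{2Z\cdot\bar Z_*}\bar Z_* .
\]
Then $Z^\flat\in\cV$, and $(e_Z-e_{Z^\flat})/g_\kappa(\zeta(w))$ is holomorphic on $\Box$, because $Z\cdot Z=g_\kappa(\zeta(w))$. The pair $(Z^\flat,\zeta'(w))$ is within $N^{-6}$ of $P'_k$. By \eqref{eq:compare}, \eqref{eq:f0}, \eqref{eq:small} and the fact that $w_k$ is not strong, the term
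\[
a_\kappa\cB_\Box(e_{Z^\flat},e_{-\zeta'(w)})/g_\kappa(\zeta(w))
\]
is negligible on $\p\Box$, and at $0$ if $0\in\Box$. We subtract all such terms. The result is a meromorphic function $F_\Box$ with poles only at strong resonances, which still differs negligibly from $f(P(w))$ at those points.

Let $\mathfrak b$ be the Blaschke product on $\mathbb D$ whose zeros are the strong resonances. Apply Cauchy's formula to $e^HF_\Box\mathfrak b/w$ on every square and sum. The integrals of $f(P(w))$ over interior edges cancel. On $\p\mathbb D'$ we use \eqref{eq:f} and \eqref{eq:taylor}. This gives
\[
|f(P)|\,e^{W(P)}\,|\mathfrak b(0)|\leq Me^{-\chi(P)}\big(N^Ce^{-\frac\pi2\cC T+o(T)}+e^{CT-\vartheta\ell/2}\big).
\]
By Lemma \ref{lem:count}(a), $|\mathfrak b(0)|\geq e^{-\frac\pi2(\cC-\vartheta/2)T}$. Therefore
\begin{equation}\label{eq:contra}
\tfrac14\leq N^Ce^{-\vartheta T/2}+e^{CT-\vartheta\ell/2}.
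\end{equation}

\emph{Case 2: $\alpha\in I$.} Now $\sigma S$ is also covered by \eqref{eq:small}. So $f(P)-f_0(P)$ is negligible, and on each square $f_0(P(w))$ differs negligibly from the holomorphic function $\cB_\Box(e_{\zeta(w)},e_{-\zeta'(w)})$. At a forcing resonance $w_k$, apply \eqref{eq:res} with base point $P'_k$ and frequency $-\kappa$. It shows that $f_0(P(w_k))$ is negligible.

Let $\mathfrak b$ be the Blaschke product of the points in Lemma \ref{lem:count}(b). Their separation implies
\[
|w_k\mathfrak b'(w_k)|\geq e^{-CT},\qquad|\mathfrak b|\geq e^{-CT}\text{ on the grid lines},\qquad|\mathfrak b|\geq\tfrac12\text{ on }\p\mathbb D'.
\]
We sum the residue theorem over the squares as before, this time with the multiplier $e^H/(w\mathfrak b)$. The residues at the $w_k$ are error terms. On $\p\mathbb D'$ we use \eqref{eq:f0}. This gives
\[
|f_0(P)|\,e^{W(P)}/|\mathfrak b(0)|\leq Me^{-\chi(P)}\big(N^Ce^{-\frac\pi2\cC T+o(T)}+e^{CT-\vartheta\ell/2}\big).
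\]
Since $|\mathfrak b(0)|\leq e^{-\frac\pi2(\vartheta/2-\cC)T}$, we again arrive at \eqref{eq:contra}.

Finally, \eqref{eq:contra} is false when $A$ is large and $A'$ is much larger than $A$.
\end{proof}

\subsection{Conclusion of the proof}

It remains to bound $S_r$ in terms of $M_r$. This costs a small change in the radius.

\begin{lemma}\label{lem:complete}
For $N^3\leq r\leq2N^3-N$ we have $S_{r+N}\leq N^C(M_r+\sigma S_r)+E$.
\end{lemma}

\begin{proof}
By \eqref{eq:E} we only need to consider $(\tau,\tau')$ in the core. Let $L_1u=0$ in $B_{r+N}$, with $\|u\|_\tau\leq1$ on that ball. By \eqref{eq:SU}, $u$ is within $N^C\sigma$ of a harmonic function $u_0$.

Let $\phi$ be a cutoff which equals $1$ on $B_{r+N/3}$ and is supported in $B_{r+2N/3}$. Then $\phi u_0=G_\tau F$ with $F=-\Delta(\phi u_0)$. Split $F$ into $N^C$ pieces $F_j$ of weighted norm at most $N^C$, supported in unit balls around points $y_j$ with $|y_j|\geq r+N/4$. With $\hat y_j=y_j/|y_j|$,
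\[
G_\tau F_j=G_{\tau+\hat y_j}F_j-\int_0^1\p_aG_{\tau+a\hat y_j}F_j\,da .
\]
On $B_r$, the first term has $\|\cdot\|_\tau$-norm at most $N^Ce^{r-|y_j|}\leq N^Ce^{-N/4}$, by \eqref{eq:SU}. For $\Ree\zeta=\tau+a\hat y_j$ we have $|\tilde F_j(\zeta)|\leq N^Ce^{-ar}$. Hence \eqref{eq:dG} yields a measure $\nu$ on $\{\zeta\in\cV:|\Ree\zeta-\tau|\leq1\}$ such that, on $B_r$,
\[
\Big\|u-\int e_\zeta\,d\nu\Big\|_\tau\leq N^C\sigma,\qquad\int e^{r|\Ree\zeta-\tau|}\,d|\nu|\leq N^C .
\]
By \eqref{eq:approx} and \eqref{eq:proj}, the first bound remains true if $e_\zeta$ is replaced by $\Pi^1_{\Ree\zeta}e_\zeta$. The remainder is then an exact solution. We treat a normalized solution $v$ of $L_2v=0$ in the same way, and obtain
\[
|\cB(u,v)|\leq\iint|f_0(\zeta,\zeta')|\,d|\nu|(\zeta)\,d|\nu'|(\zeta')+N^C\sigma\beta_r(\tau,\tau').
\]
Now apply \eqref{eq:f0}. The Lipschitz constant of $W$ is $O(N^2)$, which is less than $r$, so the variation of $e^{-W}$ is absorbed by the bounds for $\nu$ and $\nu'$.
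\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab} for $n\geq3$]
We may take $N$ to be an integer: round $\lambda^{1/b}$ up, and start with a slightly smaller $\theta$. For large $A'$, Proposition \ref{prop:max} and Lemma \ref{lem:complete} give
\[
S_{r+N}\leq\tfrac12S_r+\sigma^{-3}E .
\]
Iterate this $N^2$ times, starting from $r=N^3$. By \eqref{eq:E} we get $S_{2N^3}\leq3\sigma^{-3}E$.

Let $|\xi|\leq\lambda$. Choose $\zeta,\zeta'\in\cV$ with a common real part of length $\lambda/2$ and with $\zeta-\zeta'=-i\xi$. Since $\varphi(\lambda/2)\geq N^c$, we have, for $r=2N^3$,
\[
|f_0(\zeta,\zeta')|\leq N^C\sigma^{-3}e^{-N^c}E .
\]
The function $u'=e^{-\zeta\cdot x}\Pi^1_\tau e_\zeta-1$ has $L^2$ norm at most $N^C\sigma$, and it solves
\[
(-\Delta-2\zeta\cdot\nabla+Q+q_1)u'=-(Q+q_1).
\]
Interior estimates give $\|u'\|_{L^\infty(\Omega)}\leq N^C\sigma$, and the same holds for the second solution. Therefore
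\begin{equation}\label{eq:fourier}
\sup_{|\xi|\leq\lambda}|\hat h(\xi)|\leq N^C\sigma^{-3}e^{-N^c}E+N^C\sigma\|h\|_{L^2}.
\end{equation}
Interpolation on the Lipschitz domain $\Omega$ and Plancherel's theorem give
\begin{gather*}
\|h\|_{L^2}\leq\tfrac\lambda2\|h\|_{H^{-1}(\Omega)}+C_\delta\lambda^{-\delta}\|h\|_{H^\delta(\Omega)},\\
\|h\|_{H^{-1}(\Omega)}\leq C\lambda^{n/2}\sup_{|\xi|\leq\lambda}|\hat h(\xi)|+\lambda^{-1}\|h\|_{L^2}.
\end{gather*}
We insert \eqref{eq:fourier} and absorb the multiples of $\|h\|_{L^2}$. Since $\sigma^{-1}$ is a fixed power of $N$ and $N=\lambda^{1/b}=o(\lambda^\theta)$, this proves \eqref{eq:stab}. Finally, $\|Q\|_{C^k}\leq CN^{2k+2}\sigma$, which is less than $1/\lambda$ for large $A'$.
\end{proof}

\begin{remark}\label{rmk:free}
For $Q=0$ and any $n\geq2$, the classical argument gives \eqref{eq:stab} with $e^{C\lambda}$ in place of $e^{\lambda^\theta}$. For $|\xi|\leq\lambda$, choose $\zeta,\zeta'\in\cV$ with $\zeta-\zeta'=-i\xi$ and $|\Ree\zeta|=|\xi|/2$. Correct $e_\zeta$ and $e_{-\zeta'}$ to solutions in a fixed ball, using \eqref{eq:SU}, or the Newton potential if $|\xi|\leq2$. Then \eqref{eq:Al} gives $|\hat h(\xi)|\leq e^{C\lambda}\cE+\lambda^{C-B}\|h\|_{L^2}$, and the proof ends as above. This proves Theorem \ref{thm:stab} for $n=2$. Combined with the next proof, it also shows that $\theta=1$ is optimal in Theorem \ref{thm:analytic}.
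\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $n/(2n-2)<\theta_1<\theta_2<\theta$. Apply Theorem \ref{thm:stab} with $\theta_1$ and $\lambda=\eps^{-\theta/(\theta_2\delta)}$. The operators $-\Delta+Q$ lie in a fixed class $\mathcal L(M)$. Sobolev embedding and interpolation give
\[
\|q_j\|_{H^{\delta-n}}\leq C,\qquad\|q_j\|_{L^\infty}\leq C\eps^{1-\eta},\qquad\|q_1-q_2\|_{L^2}\geq c\eps^{1+\eta},
\]
where $\eta\to0$ as $\delta\to\infty$. If $\delta$ is large and $\eps$ is small, then $C\eps^{1-\eta}\leq\lambda^{-B}$ and $\lambda^{n-\delta}=o(\eps^{1+\eta})$. The proof of \eqref{eq:stab} allows any fixed Sobolev bound, at the cost of changing $C_\delta$. Hence
\[
\|\Lambda_{L+q_1}-\Lambda_{L+q_2}\|_*\geq c\eps^{1+\eta}e^{-\lambda^{\theta_1}}\geq e^{-\lambda^{\theta_2}}=\exp(-\eps^{-\theta/\delta}).\qedhere
\]
\end{proof}

\end{document}
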